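# Gradient descent on over-parametrized logistic networks attains the exact minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohler and Krzyżak (2022) proved the rate $n^{-1/(1+d)+\epsilon}$ for an over-parametrized deep network regression estimate trained by gradient descent. The best later bound in this line of work, for $p$-smooth regression functions, is $(\log n)^{4dL+3}n^{-2p/(2p+d)}$. It uses a pruned network of depth $L$ whose width is a very large power of $n$. We show that the original architecture, trained by plain gradient descent, attains the minimax rate $n^{-2p/(2p+d)}$ with no logarithmic factor. This holds for every $p>0$, every depth, every design distribution on the cube, and noise of bounded conditional variance. For $p>1/2$ it suffices to take $n$ gradient steps with any number $K\ge n$ of subnetworks. We also obtain exact rates for interaction models and for designs on $C^{1,\alpha}$ manifolds. Sample splitting attains all these rates adaptively.

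## 1. Setting and previous results

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d. in $[0,1]^d\times\mathbb R$. Let $P$ be the law of $X$ and $\mathcal X$ its support. Put $m(x)=E(Y\mid X=x)$ and $\varepsilon_i=Y_i-m(X_i)$. We write $\|\cdot\|_P$ for the $L_2(P)$ norm, $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ for the empirical inner product and norm, and $|\cdot|$ for the Euclidean norm.

Write $p=j+s$ with $j\in\mathbb N_0$ and $0<s\le1$. A function on $\mathbb R^q$ is *$(p,M)$-smooth* if its partial derivatives of order $j$ exist and are $s$-Hölder with constant $M$. Let $\mathcal H_q$ be the set of $(p,M)$-smooth functions on $\mathbb R^q$ that are bounded by $M$ on $[0,1]^q$.

### The estimate

Let $\sigma(x)=1/(1+e^{-x})$. Fix integers $L,r\ge1$ and constants $B>0$, $\mu\ge0$, $\beta\ge1$. A *block* $\varphi(\cdot\,;\theta):\mathbb R^q\to(0,1)$ is a fully connected network with $L$ layers of $r$ logistic neurons. Its output is the first neuron of layer $L$, and $\theta$ collects its weights and biases.

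Fix $q\in\{1,\dots,d\}$, put $J=\binom dq$, and let $K$ be a multiple of $J$. Let the list $I_1,\dots,I_K$ contain each $q$-element subset of $\{1,\dots,d\}$ exactly $K/J$ times. The network is
$$f_W(x)=\sum_{k=1}^K a_k\,\varphi(x_{I_k};\theta_k),\qquad W=(a,\vartheta),\quad \vartheta=(\theta_1,\dots,\theta_K).$$
For $q=d$ this is the network of [KK22, Theorem 2]. For $q<d$ it is the network of [KK22, Theorem 3].

The initial vector $W_0$ has $a=0$. Its first-layer weights and biases are uniform on $[-A,A]$, and all its other entries are uniform on $[-B,B]$. These draws are independent of each other and of the data. All weights are then trained by
$$W_{s+1}=W_s-\lambda\nabla F(W_s),\qquad F(W)=\frac1n\sum_{i=1}^n(Y_i-f_W(X_i))^2+\mu|a|^2 .$$
After $t$ steps, the estimate is $m_n=\max\{-\beta,\min\{\beta,f_{W_t}\}\}$.

This is the algorithm of [KK22] with different tuning parameters. In particular, our $B$ and $\beta$ do not grow with $n$, and the penalty may be dropped by taking $\mu=0$.

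### Previous results

The minimax rate for $E\|m_n-m\|_P^2$ over $\mathcal H_d$ is $n^{-2p/(2p+d)}$ [St82]. The following bounds are known for networks trained by gradient descent, with arbitrary bounded design and $Ee^{cY^2}<\infty$.

| Work | Smoothness | Risk bound | Number of blocks or width |
|---|---|---|---|
| [KK22] | $\frac12\le p\le1$ | $n^{-1/(1+d)+\epsilon}$ | $n^{6d+r+2}$, with $r\ge 2d$ |
| [Ko25] | $p\ge\frac12$ | $n^{-2p/(2p+d)+\epsilon}$ | $\gg n^{4r(r+1)(L-1)+r(4d+6)+6}$, with $r=2\lceil(2p+d)^2\rceil$ |
| [KKM26b] | $p>0$ | $(\log n)^{4dL+3}\,n^{-2p/(2p+d)}$ | $\gg n^{8Lr^{L-1}(d+1)+10}$, with $r\ge4(p+d)^2$ |

The last result is the best that I know. It uses random pruning, a line search, and depth $L\ge\log_2(p+d)$. That paper also treats designs near a manifold, again up to logarithmic factors. The paper [KKM26a] obtains $n^{-2p/(2p+d_*)+\epsilon}$ on $d_*$-dimensional Lipschitz manifolds, also for dependent data. Drews and Kohler [DK23] removed the penalty from [KK22].

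Neural tangent kernel analyses such as [NS21, NM24, Z+26] give optimal rates under source and capacity conditions defined through the kernel and the design. Those conditions differ from Hölder smoothness with arbitrary design.

## 2. Results

Let $d_*\in\{1,\dots,d\}$ and $\alpha\in[0,1]$. Call a set *$(d_*,\alpha)$-flat at scale $h$* if it can be covered by at most $Mh^{-d_*}$ rectangular boxes of arbitrary orientation, each with $d_*$ sides of length at most $Mh$ and $d-d_*$ sides of length at most $Mh^{1+\alpha}$.

For $\alpha>0$, a compact $d_*$-dimensional $C^{1,\alpha}$ manifold is flat at all scales $h\le1$, for some $M$. To see this, cut finitely many chart domains into cubes of side $h$ and use the first-order Taylor expansion of each chart. For $\alpha=0$ the condition only bounds covering numbers, and it includes Lipschitz manifolds.

We consider two models.

* **(I)** $m(x)=\sum_{|I|=d_*}m_I(x_I)$ with $m_I\in\mathcal H_{d_*}$, and $P$ is arbitrary. Here we take $q=d_*$. The case $d_*=d$ is the standard model $m\in\mathcal H_d$.
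* **(M$_\alpha$)** $m\in\mathcal H_d$, and $\mathcal X$ is $(d_*,\alpha)$-flat at all scales $h\le1$. Here we take $q=d$.

We assume one of two noise conditions.

* **(N1)** $\operatorname{Var}(Y\mid X)\le M$ almost surely.
* **(N2)** $Ee^{Y^2/M}\le M$. This is the condition used in the table above.

Put $\ell_n=1$, except in model (M$_0$), where $\ell_n=(\log n)^{d-d_*}$. If (N2) is assumed instead of (N1), multiply $\ell_n$ by $\log n$.

**Theorem 1.** Let $p>0$ and $L,r\ge1$ be arbitrary. Assume one of the models and one of the noise conditions, and let $|m|\le\beta$ on $[0,1]^d$. Fix $\gamma>\max\{2p,q+1\}/(2p+d_*)$ and choose
$$A=\frac{(n/\ell_n)^{1/(2p+d_*)}}{\log n},\qquad t=\lceil n^\gamma\rceil,\qquad K\ge t,\qquad\lambda=\frac1{4K}.$$
Then for all $n\ge3$,
$$E\|m_n-m\|_P^2\le C\,(\ell_n/n)^{2p/(2p+d_*)} .$$
The constant $C$ depends only on $d,p,M,L,r,B,\mu,\beta,\gamma,\alpha$. In particular, under (N1), in model (I) or in model (M$_\alpha$) with $\alpha>0$,
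$$E\|m_n-m\|_P^2\le C\,n^{-2p/(2p+d_*)}.\tag{1}$$

The rate (1) cannot be improved by any estimate. This follows from Stone's lower bound ([St82]; [GKKW02, Theorem 3.2]), with Gaussian noise and $X$ uniform on a $d_*$-dimensional face of the cube.

Theorem 1 improves on the results in the table in three ways.

1. **Rate.** The bound (1) has no factor $n^\epsilon$ and no logarithm, and it allows heavy-tailed noise. Under (N2) alone, the standard model has the bound $(\log n/n)^{2p/(2p+d)}$. This lowers the exponent of the logarithm from $4dL+3$ to less than $1$.
2. **Size.** In model (I) with $p>1/2$ one can take $\gamma=1$. Then $O(n)$ weights and $n$ gradient steps suffice, so training costs $O(n^3)$ operations. The choice $\gamma=2$ works in model (I) for every $p>0$. There is no upper bound on $K$.
3. **Architecture.** The depth and width of the blocks need not depend on $p$ or $d$.

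The tuning in Theorem 1 can be chosen from the data. For each $q\in\{1,\dots,d\}$, each $A\in\{2^j:1\le j\le\log_2n\}$ and each $\beta\in\{1,\dots,\lceil\log n\rceil\}$, compute the estimate from the first $\lceil n/2\rceil$ observations, with $t=n^{d+1}$, $K=Jt$ and $\lambda=1/(4K)$. Let $\widehat m_n$ be the candidate with the smallest squared error on the remaining observations.

**Theorem 2.** For every $p$, $M$, $d_*$ and $\alpha$, in either model and under either noise condition,
$$E\|\widehat m_n-m\|_P^2\le C(\ell_n/n)^{2p/(2p+d_*)}\qquad(n\ge3).$$

Both theorems follow from one non-asymptotic bound. Define the *effective time* $T$ and the *resolution* $N$ by
$$T=K\lambda t,\qquad N=A\log T .$$

**Theorem 3.** Let $m=\sum_{|I|=q}m_I(x_I)$ with $m_I\in\mathcal H_q$, and let $|m|\le\beta$ on $[0,1]^d$. Let $n\ge2$. Let $v\ge1$ satisfy either $\operatorname{Var}(Y\mid X)\le v$ almost surely or $E\max_{i\le n}\varepsilon_i^2\le v$. Fix $\kappa>\max\{2p,q+1\}$ and suppose that
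$$A\ge2,\qquad 0<\lambda\le\frac1{4K},\qquad A^\kappa\le T\le\min\{K,e^A\}.\tag{2}$$
Then
$$E\|m_n-m\|_P^2\le C\Big(N^{-2p}+\frac{vD}{n}+\frac vT\Big),\qquad D=N^q .$$
If $q=d$ and $\mathcal X$ is $(d_*,\alpha)$-flat at scale $1/A$, the same bound holds with
$$D=N^{d_*}\Big(\frac{\log T}{1+\alpha\log A}\Big)^{d-d_*}.$$
The constant $C$ depends only on $d,p,M,L,r,B,\mu,\beta,\kappa$.

Flatness is needed at only one scale. So Theorem 1 also covers designs within distance $O(A^{-1-\alpha})$ of a manifold.

**Outline.** Analyticity of $\sigma$ keeps the whole training trajectory very close to one fixed linear space of dimension $O(N^q)$ (Section 3). Conversely, frequencies up to a constant times $N$ can be represented at a cost that is only a small power of $T$ (Section 4). Both bounds involve the same resolution $A\log T$. We therefore *divide* the initialization scale $n^{1/(2p+d)}$ by $\log n$, whereas the papers in the table multiply it by a power of $\log n$. Section 5 avoids the further logarithm that covering numbers would introduce. Section 6 analyses the gradient descent.

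Sections 3–6 work under the hypotheses of Theorem 3. There $c$, $C$ and the constants in $O(\cdot)$ depend only on the quantities listed in that theorem.

## 3. The networks lie near a small linear space

Put $\rho=2(\beta+2)$. Let $\Theta$ be the set of block parameters whose first-layer entries are bounded in absolute value by $A+\rho$ and whose other entries are bounded by $B+\rho$.

The next lemma refines the piecewise polynomial approximation in [KK22, Lemma 4] by letting the degree grow.

**Lemma 1.** There is a non-random linear space $V$ of bounded measurable functions on $\mathcal X$, with $\dim V\le CD$, such that whenever all $\theta_k\in\Theta$ there is $g\in V$ with
$$\sup_{\mathcal X}|f_{(a,\vartheta)}-g|\le T^{-2}\sum_k|a_k|\le T^{-2}\sqrt K\,|a|.\tag{3}$$

*Proof.* If $|\operatorname{Im}z|<\pi/2$, then $\operatorname{Re}e^{-z}>0$. On this strip $\sigma$ is therefore holomorphic, with $|\sigma(z)|\le1$ and $|\sigma'(z)|=|\sigma(z)\sigma(-z)|\le1$. Consequently $|\operatorname{Im}\sigma(z)|\le|\operatorname{Im}z|$ there.

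Let $\theta\in\Theta$, and let $x\in\mathbb C^q$ satisfy $|\operatorname{Im}x|\le c_0/A$. The arguments of the first-layer neurons have imaginary parts at most $\sqrt d(1+\rho)c_0$ in absolute value. Each further layer multiplies this bound by at most $r(B+\rho)$. Choose $c_0$ so small that all these bounds are at most $1$. Then $\varphi(\cdot\,;\theta)$ is holomorphic and bounded by $1$ on this tube.

Put $h_0=c_0/(\sqrt dA)$. Take any real centre and any orthonormal coordinates $y_1,\dots,y_q$ around it. By Cauchy's estimate, the Taylor coefficient of $y_1^{i_1}\cdots y_q^{i_q}$ in $\varphi$ has modulus at most $h_0^{-(i_1+\dots+i_q)}$.

Consider a box $|y_j|\le\eta_jh_0$, $j=1,\dots,q$, with all $\eta_j\le1/2$. Keep only the Taylor terms with
$$i_j<n_j:=\Big\lceil\frac{\log(d2^dT^2)}{\log(1/\eta_j)}\Big\rceil\quad\text{for all }j.$$
Summing geometric series shows that the error on the box is at most $2^q\sum_j\eta_j^{n_j}\le T^{-2}$. The retained monomials span a space of dimension $\prod_jn_j$ that does not depend on $\theta$.

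In the general case, cover $[0,1]^q$ by $CA^q$ such boxes with all $\eta_j=1/2$, and make the pieces disjoint. The resulting piecewise polynomials form a space of dimension at most $CA^q(\log T)^q$. Let $V$ be the sum of the $J$ copies of this space in the variables $x_I$.

In the flat case, cut each covering box into a bounded number of smaller boxes. We can arrange that $\eta_j=1/2$ in $d_*$ directions and $\eta_j=A^{-\alpha}/2$ in the others. In the latter directions $n_j\le C\log T/(1+\alpha\log A)$. There are at most $CA^{d_*}$ boxes, so again $\dim V\le CD$.

Thus every block is within $T^{-2}$ of an element of $V$, and (3) follows by linearity. ∎

## 4. Approximation by the initial blocks

Fix $\kappa_1$ with $\max\{2p,q+1\}<\kappa_1<\kappa$, and put
$$\eta=\tfrac14(1-\kappa_1/\kappa),\qquad R^2=T^\eta N^{\kappa_1-2p}\ge1 .$$
By (2), $T^{2\eta}N^{\kappa_1}\le T^{1-2\eta}(\log T)^{\kappa_1}\le CT$. Also $T\le e^A$ and $N\le A^2$, so $RN^p\le e^{A/8}A^{\kappa_1}$. Hence
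$$T^\eta R^2\le CTN^{-2p},\qquad T^{-1}\le CN^{-2p},\qquad Re^{-A/4}\le CN^{-p}.\tag{4}$$

We first represent a smooth function as an average of single neurons. The method is the classical ridge function representation (see [Mu96, Ca99]). What matters here is the norm bound at frequencies of order $A\log T$.

**Lemma 2.** Let $u\in\mathcal H_q$, and let $(w,b)$ be uniform on $[-A,A]^{q+1}$. There is a measurable function $\omega(w,b)$ such that
$$E\,\omega(w,b)^2\le CR^2,\qquad\sup_{x\in[0,1]^q}\big|E[\omega(w,b)\sigma(w\cdot x+b)]-u(x)\big|\le CN^{-p}.$$

*Proof.* We use the convention $\widehat g(\xi)=\int g(x)e^{-i\xi\cdot x}dx$.

*Step 1: band-limiting.* The Taylor polynomial of $u$ at $0$ of degree $\lceil p\rceil-1$ is bounded by $C$ on $[0,1]^q$, so its coefficients are bounded by $C$. Hence all derivatives of $u$ of order less than $p$ are bounded by $C$ on $[-1,2]^q$. Multiplying by a fixed smooth cutoff gives a $(p,C)$-smooth function $\tilde u$ that is supported in $[-1,2]^q$ and equals $u$ on $[0,1]^q$.

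Fix a real Schwartz function $\phi$ such that $\widehat\phi$ takes values in $[0,1]$, equals $1$ near $0$, and vanishes outside the unit ball. Put $u_\tau=\tilde u*\tau^q\phi(\tau\,\cdot)$ for $\tau>0$. The Taylor remainder of $\tilde u(x-y)$ at $x$ is at most $C|y|^p$ in the supremum norm. Since $\tilde u$ has compact support, the same holds in $L_2(dx)$. The function $\phi$ has integral $1$ and vanishing moments of positive order, so
$$\|u_\tau-\tilde u\|_\infty+\|u_\tau-\tilde u\|_{L_2(\mathbb R^q)}\le C\tau^{-p}.$$
By Plancherel's theorem, $\int_{|\xi|>\tau}|\widehat{\tilde u}|^2\le C\tau^{-2p}$.

Let $\delta=\eta/(8\pi\sqrt q)$ and $g=u_{\delta N}$. Then $\|g-\tilde u\|_\infty\le CN^{-p}$ and $|g(0)|\le C$. Summing over dyadic shells gives
$$\int|\widehat g(\xi)|^2|\xi|^{q+1}d\xi\le C\sum_{0\le j\le\log_2N}2^{j(q+1-2p)}\le CN^{\kappa_1-2p}.\tag{5}$$

*Step 2: ridge representation.* Let $E'$ denote expectation over $w$ uniform on the shell
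$$\mathcal S=\{w:A/(4\sqrt q)\le|w|\le A/(2\sqrt q)\},$$
and write $e_w=w/|w|$. Fourier inversion in polar coordinates gives
$$g(x)=E'g_w(e_w\cdot x),\qquad g_w(s)=c_q\int_{\mathbb R}\widehat g(\tau e_w)|\tau|^{q-1}e^{i\tau s}d\tau,$$
where $c_q=|S^{q-1}|/(2(2\pi)^q)$.

The logistic density $\sigma'$ has Fourier transform $\Lambda(\tau)=\pi\tau/\sinh(\pi\tau)\ge e^{-\pi|\tau|}$. Define the bounded real function
$$\psi_w(y)=c_q\int_{\mathbb R}\frac{i\tau\,\widehat g(\tau e_w)|\tau|^{q-1}}{\Lambda(\tau/|w|)}e^{i\tau y}d\tau .$$
By Fubini's theorem, $g_w'(s)=\int\psi_w(y)\,|w|\,\sigma'(|w|(s-y))\,dy$. Integrating from $0$ to $e_w\cdot x$ and averaging over $w$ gives
$$g(x)-g(0)=E'\int_{\mathbb R}\psi_w(y)\big[\sigma(w\cdot x-|w|y)-\sigma(-|w|y)\big]dy.\tag{6}$$

For $|\tau|\le\delta N$ and $w\in\mathcal S$, we have $\Lambda(\tau/|w|)^{-2}\le e^{8\pi\sqrt q\,\delta N/A}=T^\eta$. Plancherel's theorem, polar coordinates and (5) therefore give
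$$E'\int\psi_w^2\,dy\le CT^\eta E'\int|\widehat g(\tau e_w)|^2|\tau|^{2q}d\tau\le CT^\eta\int|\widehat g(\xi)|^2|\xi|^{q+1}d\xi\le CR^2.\tag{7}$$

*Step 3: restricting the bias.* Let $x\in[0,1]^q$ and $|y|>2\sqrt q$. The two arguments of $\sigma$ in (6) have the same sign and modulus at least $|w||y|/2$. So the bracket has modulus at most $e^{-|w||y|/2}$, and its $L_2$ norm over $|y|>2\sqrt q$ is at most $Ce^{-A/4}$. By Cauchy–Schwarz, (7) and (4),
$$g(x)=g_0+E'\int_{|y|\le2\sqrt q}\psi_w(y)\sigma(w\cdot x-|w|y)\,dy+O(N^{-p}).\tag{8}$$
Here $g_0=g(0)-E'\int_{|y|\le2\sqrt q}\psi_w(y)\sigma(-|w|y)\,dy$ is a constant with $|g_0|\le CR$.

Substitute $b=-|w|y$, so that $|b|\le2\sqrt q\,|w|\le A$, and set
$$\omega(w,b)=2g_0+\frac{(2A)^{q+1}}{\operatorname{vol}(\mathcal S)\,|w|}\,\psi_w(-b/|w|)\,\mathbf 1\{w\in\mathcal S,\ |b|\le2\sqrt q\,|w|\}.$$
By symmetry, $E\sigma(w\cdot x+b)=1/2$. Thus $E[\omega(w,b)\sigma(w\cdot x+b)]$ equals the sum of the first two terms on the right of (8). The fraction in $\omega$ is bounded by $C$ on $\mathcal S$, so (7) gives $E\omega^2\le CR^2$. ∎

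Next we recover a single neuron from a random deep block. Write $\varphi(x;\theta)=G(z,s)$, where $s\in[0,1]^r$ is the output of the first layer and $z\in\mathbb R^{k_0}$ collects the parameters of layers $2,\dots,L$.

**Lemma 3.** Let $z$ be uniform on $[-B,B]^{k_0}$. There is a measurable function $U$ such that
$$EU(z)^2\le CT^\eta,\qquad\sup_{s\in[0,1]^r}\big|E[U(z)G(z,s)]-s_1\big|\le C/T .$$

*Proof.* For $L=1$ take $U=1$. For $L\ge2$, let $z_l$ be the weight from the first neuron of layer $l-1$ to the first neuron of layer $l$. When all other entries of $z$ vanish,
$$G(z,s)=\sigma(z_L\,\sigma(z_{L-1}\cdots\sigma(z_2s_1)\cdots)).$$
Put $\partial=\partial_{z_2}\cdots\partial_{z_L}$. Since $\sigma'(0)=1/4$, we get $\partial G(0,s)=4^{1-L}s_1$.

Let $\eta'=\eta/(k_0+2L)$ and $h=\min\{B,1\}T^{-\eta'}$. Fix an integer $j\ge L$ with $(j-L+1)\eta'\ge1$. By the Riesz representation theorem in a finite-dimensional space, there is a polynomial $\chi$ such that
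$$\int_{[-1,1]^{k_0}}\chi(y)\pi(y)\,dy=4^{L-1}\partial\pi(0)$$
for all polynomials $\pi$ of degree less than $j$. Set
$$U(z)=(2B)^{k_0}h^{-k_0-L+1}\chi(z/h)\mathbf 1\{z\in[-h,h]^{k_0}\}.$$
Then $EU^2\le Ch^{-k_0-2L+2}\le CT^\eta$. Since $G$ is smooth, Taylor expansion in $z$ gives, uniformly in $s$,
$$E[U(z)G(z,s)]=h^{1-L}\int_{[-1,1]^{k_0}}\chi(y)G(hy,s)\,dy=s_1+O(h^{j-L+1})=s_1+O(1/T).\qquad∎$$

**Lemma 4.** Let $\vartheta_0$ be the initial inner weights. There is a vector $a^*\in\mathbb R^K$, depending only on $m$ and $\vartheta_0$, such that $f^*=f_{(a^*,\vartheta_0)}$ and $S=K|a^*|^2$ satisfy
$$\frac{1+ES}{T}\le CN^{-2p},\qquad\sup_{x\in[0,1]^d}E(f^*(x)-m(x))^2\le CN^{-2p}.$$

*Proof.* This is the usual sampling argument, as in [Ba93]. Let $\omega_I$ be given by Lemma 2 for $m_I$. Let $(w,b)$ be the parameters of the first neuron in the first layer, and put $\Omega_I(\theta)=U(z)\omega_I(w,b)$.

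At initialization, $z$ is independent of the first layer. Lemmas 2 and 3 and (4) give
$$E\Omega_I^2\le CT^\eta R^2\le CTN^{-2p},$$
$$\big|E[\Omega_I(\theta)\varphi(x_I;\theta)]-m_I(x_I)\big|\le CN^{-p}+CR/T\le CN^{-p}.$$

Take $a_k^*=(J/K)\Omega_{I_k}(\theta_k)$, evaluated at the initial $\theta_k$. Then $ES\le CTN^{-2p}$ and $|Ef^*(x)-m(x)|\le CN^{-p}$. The blocks are independent and bounded by $1$, so $\operatorname{Var}f^*(x)\le E|a^*|^2=ES/K\le ES/T$. ∎

## 5. From the empirical norm to the population norm

The standard comparison of these norms on a truncated linear space $V$ has a remainder of order $(\log n)\dim V/n$ [GKKW02, Chapter 11]. For exact least squares, the logarithm can be avoided by a leave-one-out argument [MVZ21]. We need a bound that is uniform over $V$. We obtain it by combining the leverage argument of [FW02, MVZ21] with offset symmetrization [LRS15].

**Lemma 5.** Let $V$ be a finite-dimensional space of bounded measurable functions, and let $b>0$ and $n\ge2$. For every $P$, the nonnegative random variable
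$$Z=\sup_{g\in V}\Big\{\int\min\{g^2,b^2\}\,dP-2\|g\|_n^2\Big\}$$
satisfies $EZ\le16\,b^2\dim V/n$.

*Proof.* By scaling, assume $b=1$. By continuity, the suprema may be taken over a countable dense subset of $V$, so they are measurable. Put $n_1=\lfloor n/2\rfloor$, $n_2=n-n_1$, and
$$Q(g)=\sum_{i=1}^{n_1}g(X_i)^2,\qquad\tau(x)=\sup\{g(x)^2:g\in V,\ Q(g)\le1\}\in[0,\infty].$$

Let $X_0$ be an independent copy of $X$. Let $H$ be the orthogonal projection of $\mathbb R^{n_1+1}$ onto $\{(g(X_i))_{i=0}^{n_1}:g\in V\}$. With the conventions $0/0=0$ and $\infty/\infty=1$,
$$H_{00}=\sup_{g\in V}\frac{g(X_0)^2}{g(X_0)^2+Q(g)}=\frac{\tau(X_0)}{1+\tau(X_0)}\ge\tfrac12\min\{\tau(X_0),1\}.$$
By exchangeability, $EH_{00}=E\operatorname{tr}H/(n_1+1)$. Therefore
$$E\int\min\{\tau,1\}\,dP\le4\dim V/n.\tag{9}$$

Now condition on $X_1,\dots,X_{n_1}$, and write $E_2$ for the conditional expectation. Put $\bar g=g\mathbf 1\{\tau\le1\}$ and $\psi(s)=\min\{s^2,1\}$. Since $n/n_2\le2$,
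$$n_2Z\le n_2P(\tau>1)+\sup_{g\in V}\Big\{\sum_{i>n_1}\Big(\int\psi(\bar g)\,dP-\psi(\bar g(X_i))\Big)-Q(g)\Big\}.$$
The offset $Q$ is now fixed. Let $e_i$ be independent random signs. By symmetrization, the conditional expectation of the supremum is at most
$$E_2\sup_g\Big\{2\sum_{i>n_1}e_i\psi(\bar g(X_i))-Q(g)\Big\}\le E_2\sup_g\Big\{4\sum_{i>n_1}e_i\bar g(X_i)-Q(g)\Big\}.\tag{10}$$

The inequality in (10) is the contraction principle with an offset. To check it, condition on everything except one sign $e_i$, and denote the remaining terms by $\Gamma(g)$. The average over $e_i$ is
$$\tfrac12\sup_{g,g'}\{\Gamma(g)+\Gamma(g')+2\psi(\bar g(X_i))-2\psi(\bar g'(X_i))\}.$$
As $\psi$ is $2$-Lipschitz, the last difference is at most $4|\bar g(X_i)-\bar g'(X_i)|$. The absolute value can be dropped by symmetry in $g$ and $g'$. Repeating this for each $i$ proves (10).

The form $Q$ makes $V/\ker Q$ a Euclidean space. On it, $g\mapsto\bar g(x)$ is a well-defined linear functional with squared norm $\tau(x)\mathbf 1\{\tau(x)\le1\}$. Since $\sup_g\{4\langle g,y\rangle-|g|^2\}=4|y|^2$ in a Euclidean space, the right side of (10) equals $4n_2\int_{\{\tau\le1\}}\tau\,dP$. Hence $E_2Z\le4\int\min\{\tau,1\}\,dP$, and (9) finishes the proof. ∎

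## 6. Proof of Theorem 3

We may assume that $T\ge T_0$ for a large constant $T_0$. Otherwise $N$ is bounded, by (2), and the trivial bound $\|m_n-m\|_P^2\le4\beta^2$ suffices.

**Step 1: the noise.** Let $V$ be the space from Lemma 1. Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto $\{(g(X_i))_{i\le n}:g\in V\}$, and put $\nu=\|\Pi\varepsilon\|_n$. Given the design, the $\varepsilon_i$ are independent and centred. So under either hypothesis on $v$,
$$E\nu^2=\frac1nE\sum_i\Pi_{ii}\varepsilon_i^2\le\frac{CvD}n,\qquad E\|\varepsilon\|_n^2\le v.\tag{11}$$
By Markov's inequality, the event $\mathcal E=\{\nu\le1,\ \|\varepsilon\|_n^2\le T\}$ satisfies
$$\Pr(\mathcal E^c)\le CvD/n+v/T.\tag{12}$$

We work on $\mathcal E$ until we take expectations at the end. Suppose that $\sup_{\mathcal X}|f-g|\le\zeta$ for some $g\in V$. Then $\langle\varepsilon,f\rangle_n=\langle\Pi\varepsilon,f\rangle_n+\langle\varepsilon-\Pi\varepsilon,f-g\rangle_n$, so
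$$|\langle\varepsilon,f\rangle_n|\le\nu\|f\|_n+\sqrt T\,\zeta.\tag{13}$$

**Step 2: the loss near the initial point.** Let $\mathcal B$ be the closed ball around $W_0$ of radius $\rho\sqrt{\lambda t}=\rho\sqrt{T/K}\le\rho$. For $W\in\mathcal B$, all $\theta_k$ lie in $\Theta$, and $|f_W|\le\sqrt K|a|\le\rho\sqrt T$.

By (3) and (13), for $W\in\mathcal B$ and $T\ge2\rho$,
$$\begin{aligned}F(W_0)-F(W)&\le2\langle m+\varepsilon,f_W\rangle_n-\|f_W\|_n^2\\&\le2(\beta+1)\|f_W\|_n-\|f_W\|_n^2+2\rho/T\\&\le(\beta+1)^2+1<\rho^2/2.\end{aligned}\tag{14}$$

The first and second derivatives of $\varphi(x;\theta)$ with respect to $\theta$ are bounded by $C$ on $[0,1]^q\times\Theta$. This bound does not depend on $A$, because in these derivatives the first-layer weights occur only inside $\sigma$, $\sigma'$ and $\sigma''$. Hence $|\nabla_Wf_W|^2\le K+C|a|^2\le K+C$ on $\mathcal B$.

The Hessian $\nabla_W^2f_W$ is block diagonal, with one block for each pair $(a_k,\theta_k)$. Its operator norm is therefore at most $C(1+\max_k|a_k|)\le C$ on $\mathcal B$. Also $\|Y-f_W\|_n\le C\sqrt T$. It follows that on $\mathcal B$,
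$$\|\nabla^2F\|_{\rm op}\le2(K+C)+C\sqrt T+2\mu\le4K\le1/\lambda,\tag{15}$$
where we used $K\ge T\ge T_0$.

**Step 3: the iterates stay in $\mathcal B$.** This step is a variant of [KK22, Lemma 1]. Let $0\le u\le1$, and suppose that the segment from $W_s$ to $W_s-u\lambda\nabla F(W_s)$ lies in $\mathcal B$. Then (15) gives
$$F(W_s-u\lambda\nabla F(W_s))\le F(W_s)-\tfrac12u\lambda|\nabla F(W_s)|^2.\tag{16}$$

Suppose that the polygonal path through $W_0,\dots,W_t$ first reaches the boundary of $\mathcal B$ at $W'=W_s-u\lambda\nabla F(W_s)$, where $s<t$. Then Cauchy–Schwarz, (16) and (14) give
$$|W'-W_0|^2\le\lambda t\Big(\lambda\sum_{j<s}|\nabla F(W_j)|^2+u\lambda|\nabla F(W_s)|^2\Big)\le2\lambda t\,(F(W_0)-F(W'))<\rho^2\lambda t.$$
This is a contradiction. So the path stays in $\mathcal B$, and (16) holds with $u=1$ for all $s<t$.

**Step 4: the training error.** Write $W_s=(a^{(s)},\vartheta_s)$, and take $a^*$, $f^*$ and $S$ from Lemma 4. We use convexity in the outer weights (compare [DK23] and [KKM26a, Lemma 2]). Together with (16), it gives
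$$\begin{aligned}|a^{(s+1)}-a^*|^2&\le|a^{(s)}-a^*|^2-2\lambda\big(F(W_s)-F(a^*,\vartheta_s)\big)+\lambda^2|\nabla F(W_s)|^2\\&\le|a^{(s)}-a^*|^2-2\lambda\big(F(W_{s+1})-F(a^*,\vartheta_s)\big).\end{aligned}$$
Sum over $s<t$. Since $a^{(0)}=0$ and $F(W_s)$ is nonincreasing, some $s<t$ satisfies
$$F(W_t)\le F(a^*,\vartheta_s)+\frac{|a^*|^2}{2\lambda t}=F(a^*,\vartheta_s)+\frac S{2T}.$$

Put $f=f_{W_t}$ and $h=f_{(a^*,\vartheta_s)}$. Expanding the squares and using $|a^*|^2\le S/T$ gives
$$\|f-m\|_n^2\le\|h-m\|_n^2+2\langle\varepsilon,f-h\rangle_n+(\mu+\tfrac12)S/T.\tag{17}$$
The blocks are Lipschitz in $\theta$ on the convex set $\Theta$, so
$$\sup_{\mathcal X}|h-f^*|\le C|a^*|\,|\vartheta_s-\vartheta_0|\le C\sqrt{S/T}.\tag{18}$$

By (3), each of $f-h$ and $f-f^*$ is uniformly within $\zeta=(\rho\sqrt T+\sqrt S)T^{-2}$ of an element of $V$. Both $\sqrt T\zeta$ and $\zeta^2$ are at most $C(1+S)/T$. So (13) gives
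$$2\langle\varepsilon,f-h\rangle_n\le\tfrac12\|f-m\|_n^2+\|h-m\|_n^2+3\nu^2+C(1+S)/T.$$
Combining this with (17) and (18), we obtain
$$\|f-m\|_n^2\le C\Big(\|f^*-m\|_n^2+\nu^2+\frac{1+S}T\Big).\tag{19}$$

**Step 5: the population error.** Choose $g\in V$ with $\sup_{\mathcal X}|f-f^*-g|\le\zeta$. Since $|m|\le\beta$, on $\mathcal X$ we have
$$|m_n-m|\le\min\{|f-m|,2\beta\}\le\min\{|g|,2\beta\}+\zeta+|f^*-m|.$$
Also $\|g\|_n\le\|f-m\|_n+\|f^*-m\|_n+\zeta$. Let $Z$ be the variable of Lemma 5 with $b=2\beta$. Then (19) gives
$$\|m_n-m\|_P^2\,\mathbf 1_{\mathcal E}\le C\Big(Z+\nu^2+\|f^*-m\|_P^2+\|f^*-m\|_n^2+\frac{1+S}T\Big).$$

Now take expectations. The first two terms contribute at most $CvD/n$, by Lemma 5 and (11). The other three contribute at most $CN^{-2p}$, by Lemma 4 and because $f^*$ is independent of the data. The event $\mathcal E^c$ contributes at most $4\beta^2\Pr(\mathcal E^c)$, which is bounded by (12). ∎

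## 7. Proofs of Theorems 1 and 2

In both proofs it suffices to treat large $n$, because the estimates are truncated.

**Proof of Theorem 1.** Here $T=t/4$. Put $\kappa=\gamma(2p+d_*)$, which exceeds $\max\{2p,q+1\}$. For large $n$, we have $A\ge2$ and
$$A^\kappa\le n^\gamma(\log n)^{-\kappa}\le T\le\min\{K,e^A\}.$$
So (2) holds. Moreover $\log T\asymp\log A\asymp\log n$ and $N\asymp(n/\ell_n)^{1/(2p+d_*)}$.

Under (N1), take $v=\max\{M,1\}$. Under (N2), Jensen's inequality gives $E\max_iY_i^2\le M\log(nM)$, so we can take $v=C\log n$. In all cases $vD\le C\ell_nN^{d_*}$. Theorem 3 gives
$$E\|m_n-m\|_P^2\le C\big(N^{-2p}+\ell_nN^{d_*}/n+n^{-\gamma}\log n\big).$$
The first two terms have the claimed order. The third is smaller, because $\gamma>2p/(2p+d_*)$. ∎

**Proof of Theorem 2.** The value $\gamma=d+1$ is admissible in Theorem 1 for all $p$, $q$ and $d_*$. For large $n$, some candidate has the correct $q$, a fixed truncation level $\beta\ge\sup_{[0,1]^d}|m|$, and $A$ within a factor $2$ of the value in Theorem 1. The preceding proof applies to this candidate, so it has the claimed risk.

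Condition on the training data and all initializations. Let $u_j$ be the difference between the $j$th candidate and $m$, and put $R_j=\|u_j\|_P^2$. There are at most $C(\log n)^2$ candidates, and $|u_j|\le C\log n$. The selected index $\hat\jmath$ minimizes the validation average $Z_j$ of $u_j(X_i)^2-2\varepsilon_iu_j(X_i)$. This average has mean $R_j$.

Write $\varepsilon=Y-m(X)$. Under (N1), $E[\varepsilon^2u_j(X)^2]\le MR_j$. Under (N2), choose $C_1$ such that $E[\varepsilon^2\mathbf 1\{\varepsilon^2>C_1\log n\}]\le1/n$. Then $E[\varepsilon^2u_j(X)^2]\le C_1R_j\log n+C(\log n)^2/n$. In both cases,
$$\operatorname{Var}Z_j\le C\,\frac{(\log n)^2}n\,(R_j+1/n).$$
Hence $\Delta=\sum_j(Z_j-R_j)^2/(R_j+1/n)$ satisfies $E\Delta\le C(\log n)^4/n$.

For every $j$ we have $|Z_j-R_j|\le\frac12(R_j+1/n+\Delta)$. Therefore, for every $j$,
$$R_{\hat\jmath}\le2Z_{\hat\jmath}+1/n+\Delta\le2Z_j+1/n+\Delta\le3R_j+2/n+2\Delta.$$
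Take $j$ to be the candidate found above, and take expectations. The remainder $C(\log n)^4/n$ is of smaller order than the claimed rate. ∎
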